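\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\tl}{\mathsf t}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title[Finite basis theorem for double shuffle relations]
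{Finite basis theorem for the double shuffle relations of multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear relation among regularized multiple zeta values remains a relation when it is multiplied by a word, using either the shuffle or the stuffle product. We prove that, under these two multiplications, all extended double shuffle relations are generated by seven of them. The seven are Euler's sum formula and its weighted form, due to Ohno and Zudilin, in weights at most six. The conjecture of Ihara, Kaneko and Zagier is therefore equivalent to the statement that these seven identities generate all relations among multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $s_1,\dots,s_k$ with $s_1\geq 2$, the multiple zeta value (MZV) of weight $s_1+\cdots+s_k$ and depth $k$ is
\[
\zeta(s_1,\dots,s_k)=\sum_{n_1>\cdots>n_k>0}\frac1{n_1^{s_1}\cdots n_k^{s_k}}.
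\]
The oldest relations among these numbers are given by {\bf Euler's sum formula}
\begin{equation}\label{eq:euler}
\sum_{i=2}^{n-1}\zeta(i,n-i)=\zeta(n),\qquad n\geq 3.
\end{equation}
Ohno and Zudilin~\cite{OZ} found the {\bf weighted Euler sum formula}
\begin{equation}\label{eq:oz}
\sum_{i=2}^{n-1}2^i\zeta(i,n-i)=(n+1)\zeta(n),\qquad n\geq 3.
\end{equation}
The first was extended to all depths by Granville~\cite{Gr} and Zagier, and the second by Guo and Xie~\cite{GX}.

Behind such identities lies the problem of describing all relations among MZVs. Ihara, Kaneko and Zagier~\cite{IKZ} conjectured that the extended double shuffle relations are all of them. Several smaller families have been proposed as generators, on numerical evidence~\cite{IKZ,KNT}. For motivic MZVs, the associator relations and the confluence relations were recently shown to be complete~\cite{OAI,Hi}. Each of these descriptions imposes new relations in every weight.

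We show that the extended double shuffle relations need no new generators after weight six. Encode an index by the word $z_{s_1}\cdots z_{s_k}$ in $\h^1=\QQ\langle z_1,z_2,\dots\rangle$. This space carries the stuffle product $*$ and the shuffle product $\sh$. Regularization assigns to each word a polynomial in $\RR[T]$. There are two regularizations, one for each product, and they have the same kernel. The space of relations is therefore an ideal for both products at once. So is its subspace $K$ of extended double shuffle relations, which is defined in Section~\ref{ss:prel}. Eq.~\eqref{eq:euler} and Eq.~\eqref{eq:oz} correspond to the elements
\[
\bs_n=\sum_{i=2}^{n-1}z_iz_{n-i}-z_n,\qquad
\bw_n=\sum_{i=2}^{n-1}2^iz_iz_{n-i}-(n+1)z_n .
\]

\begin{theorem}[{\bf Finite basis theorem}]\label{thm:main}
The space $K$ of extended double shuffle relations is the smallest subspace of $\h^1$ that is an ideal for both $*$ and $\sh$ and contains
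\[
\bs_3,\quad \bs_4,\quad \bs_5,\quad \bs_6,\quad \bw_4,\quad \bw_5,\quad \bw_6 .
\]
\end{theorem}

Thus seven identities for double zeta values imply the sum formula and the weighted sum formula in every weight and depth, as well as every other consequence of the extended double shuffle relations. In particular, they imply that the two products agree on convergent MZVs. Both multiplications are needed. For either product alone $K$ is not finitely generated, since Euler's evaluation of $\zeta(2k)$ gives an indecomposable element of $K$ in every even weight $2k\geq4$.

\begin{coro}\label{co:main}
\textup{(a)} The conjecture of Ihara, Kaneko and Zagier holds if and only if the seven elements above generate, under the two multiplications, all $\QQ$-linear relations among regularized MZVs.

\textup{(b)} Let $Z$ be a homomorphism from $(\h^1,*)$ to a commutative $\QQ$-algebra. If $\ker Z$ is an ideal for $\sh$ and contains the seven elements, then the values of $Z$ on convergent indices satisfy all extended double shuffle relations.
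\end{coro}

We do not prove the conjecture itself, and we do not claim that the seven generators are independent.

In Section~\ref{sec:main} we recall the background and derive Theorem~\ref{thm:main} from two theorems on Lie polynomials. The first concerns products of Riemann zeta values and is proved in Section~\ref{sec:single}. The second concerns all other products and is proved in Section~\ref{sec:multi}.

The operator $N$ of Section~\ref{sec:single} comes from the reduced coaction equation of~\cite{ANR,Re}. Its connection with stuffle multiplication by a single letter appears in~\cite{HR,KM}, and Lemma~\ref{lem:N} is a version of known properties of the Turaev coaction~\cite{AKKN}. We prove the forms that we need. Playing the reversal of words against the stuffle product, as in Section~\ref{sec:multi}, is familiar from the parity theorem and \'Ecalle's senary relation~\cite{IKZ,Sc}.

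\section{Double shuffle relations and the finite basis theorem}\label{sec:main}

Section~\ref{ss:prel} fixes the notation and lists the results that we quote. Section~\ref{ss:proof} states the two auxiliary theorems and deduces Theorem~\ref{thm:main} from them.

\subsection{Double shuffle relations of MZVs}\label{ss:prel}

Let $\h=\QQ\langle x,y\rangle$ and $z_k=x^{k-1}y$. Then $\h^1=\QQ+\h y$. The words in $\h^0=\QQ+x\h y$ are called {\bf admissible}. The weight of a word is its length in $x,y$, and its depth is the number of letters $y$. A subscript $+$ denotes the part of positive weight. The products $\sh$ on $\h$ and $*$ on $\h^1$ have unit $1$ and satisfy
\begin{align*}
au\sh bv&=a(u\sh bv)+b(au\sh v),\qquad a,b\in\{x,y\},\\
z_ku*z_lv&=z_k(u*z_lv)+z_l(z_ku*v)+z_{k+l}(u*v).
\end{align*}
We have $\h^1=\h^0[y]$ for both products, and $\h=\h^1[x]$ for $\sh$; see~\cite{Ho,IKZ}.

Let $Z$ be a map from $\h^0$ to a commutative $\QQ$-algebra $R$ which is a homomorphism for both products. It extends to homomorphisms $Z^*$ and $Z^{\sh}$ from $\h^1$ to $R[T]$, for the respective products, with $y\mapsto T$. Put $\zeta_r=Z(z_r)$ for $r\geq2$, $\zeta_1=T$, and
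\[
A(u)=\exp\Big(\sum_{r\geq2}\frac{(-1)^r}{r}\zeta_ru^r\Big).
\]
Following~\cite{IKZ}, we say that $Z$ satisfies the {\bf extended double shuffle relations} if
\begin{equation}\label{eq:eds}
Z^{\sh}=A(\partial_T)\circ Z^* .
\end{equation}
From now on $Z:\h^0\to\cZ$ is the universal such map. So $\cZ$ is the graded algebra of formal MZVs. As $A(\partial_T)$ is invertible, we can define
\[
K=\ker Z^*=\ker Z^{\sh}\subseteq\h^1 .
\]
Real MZVs give a homomorphism $\cZ\to\RR$, and the conjecture of~\cite{IKZ} says that it is injective. Corollary~\ref{co:main} is therefore immediate from Theorem~\ref{thm:main}.

Let $\bullet$ be the shuffle product of words in the letters $z_k$. It is the part of $*$ of highest depth. We use the following known results.

\begin{theorem}\label{thm:known}
\textup{(a) (\'Ecalle, Racinet~\cite{Ra}; see also~\cite{BCK})} The algebra $\cZ$ is a graded polynomial algebra.

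\textup{(b) (\cite{IKZ,Fu}; see~\cite{LQ})} In $\cZ$ we have $\zeta_{2k}\in\QQ^\times\zeta_2^k$, with $\zeta_4=\frac25\zeta_2^2$ and $\zeta_6=\frac8{35}\zeta_2^3$. For $1\leq k<n$, the values of $Z$ on the admissible words of weight $n$ and depth $k$ add up to $\zeta_n$. Also
\begin{equation}\label{eq:ad}
1-\sum_{a,b\geq1}Z(x^ay^b)u^av^b=\frac{A(-u)A(-v)}{A(-u-v)} .
\end{equation}

\textup{(c) (Parity theorem, \cite[\S8]{IKZ})} Suppose that a nonzero linear form on $\h^1$, homogeneous of weight $n$ and depth $d\geq2$, vanishes on $\h^1_+\sh\h^1_+$ and on $\h^1_+\bullet\h^1_+$. Then $n-d$ is even.
\end{theorem}

We identify a noncommutative series $\Theta$ with the linear form that sends a word $w$ to its coefficient $\Theta(w)$. A polynomial of positive weight is then a Lie polynomial if and only if it vanishes on $\h_+\sh\h_+$. Call $\Theta$ {\bf invariant} if it vanishes on $x\sh\h$. Let $\fd$ be the derivation of $\h^1$, for concatenation, with $\fd z_k=kz_{k+1}$. It is also a derivation for $*$. For $w\in\h^1$ we have $x\sh wx^l=(\fd w)x^l+(l+1)wx^{l+1}$. Hence every linear form on $\h^1$ has a unique invariant extension, given by
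\begin{equation}\label{eq:inv}
\sum_{l\geq0}\Theta(wx^l)\sigma^l=\Theta(e^{-\sigma\fd}w),\qquad w\in\h^1 .
\end{equation}

Let $\Phi\in\cZ\langle\!\langle x,y\rangle\!\rangle$ be the group-like series which extends $Z$ and has $\Phi(x)=\Phi(y)=0$. It does not change when constants are added to $x$ and $y$. By Eq.~\eqref{eq:eds}, the invariant extensions of $Z^{\sh}$ and $Z^*$ are respectively
\begin{equation}\label{eq:series}
e^{Ty}\Phi\qquad\text{and}\qquad A(y)^{-1}e^{Ty}\Phi .
\end{equation}

\subsection{Proof of the finite basis theorem}\label{ss:proof}

We start with an elementary observation. Let $b$ be a symmetric bilinear form on the augmentation ideal of a polynomial algebra, with $b(aa',a'')=b(a,a'a'')$. On two monomials, the value of $b$ depends only on their product. Hence
\begin{equation}\label{eq:cob}
b(a,a')=\ell(aa')\quad\text{for some linear form }\ell .
\end{equation}

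Call a Lie polynomial $\psi$ of weight $n\geq3$ {\bf compatible} if $\psi(\h^1_+*K)=0$. In this case $\psi(u*v)$, for $u,v\in\h^1_+$, depends only on $Z^*(u)$ and $Z^*(v)$. By Theorem~\ref{thm:known}(a) and Eq.~\eqref{eq:cob}, there is a linear form $c$ on $\cZ[T]$, supported in weight $n$, such that
\begin{equation}\label{eq:c}
\psi(u*v)=c\big(Z^*(u)Z^*(v)\big),\qquad u,v\in\h^1_+ .
\end{equation}
A {\bf mixed monomial} is a product $\zeta_{b_1}\cdots\zeta_{b_m}$ with $m\geq2$ in which the $b_i\geq1$ are not all equal to $1$.

\begin{theorem}\label{thm:single}
Let $\psi$ be compatible of weight $n$, and let $\fa=\{a\in\cZ[T]\mid c(a\cZ)=0\}$.

\textup{(a)} The space $\fa$ contains all mixed monomials of weight at least $7$, and the elements
\[
T\zeta_4,\qquad 3T\zeta_2\zeta_3+10T\zeta_5,\qquad \zeta_2^3+4\zeta_3^2+18T\zeta_5 .
\]

\textup{(b)} If $n\leq6$ and $\psi(\bs_n)=\psi(\bw_n)=0$, then $c$ vanishes on all mixed monomials.
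\end{theorem}

\begin{theorem}\label{thm:multi}
Let $\psi$ be compatible, and suppose that $c$ vanishes on all mixed monomials. Then $\psi(u*v)=0$ for all nonempty words $u,v\in\h^1$ which are not both powers of $z_1$.
\end{theorem}

These two theorems are proved in Sections~\ref{sec:single} and~\ref{sec:multi}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Euler's decomposition of $z_a\sh z_b$ gives (see~\cite{GX})
\begin{equation}\label{eq:sw}
\bs_n=z_1\sh z_{n-1}-z_1*z_{n-1},\qquad
\bw_n=4\bs_n+\sum_{\substack{a+b=n\\ a,b\geq2}}(z_a\sh z_b-z_a*z_b).
\end{equation}
So these elements lie in $K$, and $\bw_3=4\bs_3$. Also $K$ vanishes in weights at most $2$. By induction on the weight and duality, it suffices to prove the following. Let $\psi$ be a linear form on the weight $n\geq3$ part of $\h^1$. Suppose that it vanishes on $\h^1_+\sh K$ and on $\h^1_+*K$ and, if $n\leq6$, on $\bs_n$ and $\bw_n$. Then $\psi(K)=0$.

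By Eq.~\eqref{eq:cob}, there is a linear form $\ell$ on $\cZ[T]$ with $\psi(u\sh v)=\ell(Z^{\sh}(u\sh v))$ for $u,v\in\h^1_+$. Subtracting $\ell\circ Z^{\sh}$ does not change $\psi$ on $K$. So we may assume that $\psi$ vanishes on $\h^1_+\sh\h^1_+$. Its invariant extension, still denoted by $\psi$, is then a compatible Lie polynomial.

By Theorem~\ref{thm:single}, part (a) for $n\geq7$ and part (b) for $n\leq6$, we can apply Theorem~\ref{thm:multi}. In particular $c$ vanishes on $\cZ_+\cdot\cZ[T]_+$. Since $Z^*(z_1^a)\equiv T^a/a!$ modulo $\cZ_+[T]$, it follows that
\begin{equation}\label{eq:prim}
(\psi-\lambda y^n)(\h^1_+*\h^1_+)=0,\qquad\text{where }\lambda=c(T^n)/n! .
\end{equation}
By Lemma~\ref{lem:stuffle}(b) below, this forces $\lambda=(-1)^n\psi(z_n)/n$.

Now consider the map $1+\epsilon\psi$ from $\h^0$ to $\QQ[\epsilon]/(\epsilon^2)$. It is a homomorphism for both products. Its two regularizations are $e^{Ty}(1+\epsilon\psi)$ and $e^{Ty}(1+\epsilon\psi-\epsilon\lambda y^n)$, and its series $A(u)$ is $1+\epsilon\lambda u^n$. So it satisfies Eq.~\eqref{eq:eds} and factors through $\cZ$. Its shuffle regularization therefore vanishes on $K$. Setting $T=0$ gives $\psi(K)=0$.
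\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

We collect the values $\psi(z_r*w)$ into a polynomial, show that it satisfies a functional equation, and read off the theorem from that equation. In this section we use the letters $X=x$ and $Y=-y$. Let $\Delta w=w'\otimes w''$ be the coproduct for which $X$ and $Y$ are primitive, and let $S$ be its antipode.

\subsection{Preparatory lemmas}

A {\bf trace} is a linear form $\tau$ with $\tau(uv)=\tau(vu)$. For a trace $\tau$ and a word $w$ in $X,Y$, define
\begin{gather*}
\mu_\tau w=\sum_{w=p\,ama\,q}p\big(\tau(m)a-\tau(am)\big)q,\\
L_\tau w=\sum_{w=mYq}\tau(m)q,\qquad R_\tau w=\sum_{w=pXm}\tau(m)p .
\end{gather*}
Here $a$ is a letter and $p,m,q$ are words. Put $N_\tau=\mu_\tau+L_\tau+R_\tau$. When $\tau$ is the constant term we omit the subscript. Thus $\mu$ merges two equal adjacent letters, $L$ removes an initial $Y$, and $R$ removes a final $X$. We have
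\begin{equation}\label{eq:frame}
N(Yw)=w+YNw,\qquad N(wX)=w+(Nw)X .
\end{equation}

Let $\chi$ be the character with $\chi(X)=s$ and $\chi(Y)=t$, and write $-\chi$ for the character with values $-s,-t$. Let $\tl_\chi$ be the substitution $X\mapsto X+s$, $Y\mapsto Y+t$. Put $\nu(ama)=am$, and let $\nu$ vanish on words not of this form. Then
\[
\beta_\chi(w)=\chi(\mu w+\nu w)
\]
is a sum over the cyclically adjacent pairs of equal letters in $w$, so it is a trace.

\begin{lemma}\label{lem:N}
\textup{(a)} We have $N_\chi=\tl_{-\chi}N\tl_\chi$. For a Lie polynomial $\psi$ and any trace $\tau$, we have $N_\tau\psi=(\tau S\otimes1)\Delta N\psi$.

\textup{(b)} We have $N_\chi N-NN_\chi=N_{\beta_\chi}$.

\textup{(c)} If $\psi$ is a Lie polynomial, then $D=N\psi$ satisfies
\begin{equation}\label{eq:syz}
N\tl_\chi D-\tl_\chi N\tl_{-\chi}D=(\beta_\chi\otimes1)\Delta D .
\end{equation}
\end{lemma}

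\begin{proof}
(a) Both statements are special cases of the formula
\[
N_\tau w=\sum\tau\big(w'S(v')\big)v'',\qquad\text{where }v=N(w'') .
\]
To prove it, note that $(1\otimes\mu)\Delta w=\sum_{w=p\,ama\,q}p'mq'\otimes p''aq''$. The antipode identity for $p$ and $q$, together with the trace property, turns the corresponding part of the right hand side into $\sum\tau(mS(a'))\,pa''q=\mu_\tau w$. The same argument applies to $(1\otimes L)\Delta w=\sum_{w=mYq}mq'\otimes q''$ and to $R$.

(b) Write $m^a$ for $m$ with an initial $a$ removed, and $m_a$ for $m$ with a final $a$ removed. These are zero if there is no such letter. In $\mu_\chi\mu$ and $\mu\mu_\chi$, the terms where the two operations act on disjoint subwords agree. Each remaining term replaces a single subword $ama$. In $\mu_\chi\mu$ it is replaced by
\[
(a-\chi(a))\,\chi(\mu m+m^a+m_a),
\]
and in $\mu\mu_\chi$ by $a\,\chi(m^a+m_a-\nu m)$. The difference is $\beta_\chi(m)a-\beta_\chi(am)$. Hence $[\mu_\chi,\mu]=\mu_{\beta_\chi}$.

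In the same way, $[\mu_\chi,L]$, $[L_\chi,\mu]$ and $[L_\chi,L]$ send $w$ to $\sum_{w=mYq}f(m)q$, where $f(m)$ is respectively
\[
\chi(\nu m-m^Y),\qquad \chi(\mu m+m_Y),\qquad \chi(m^Y-m_Y).
\]
Their sum is $L_{\beta_\chi}$. The terms with $R$ follow by reversing words and exchanging $X$ and $Y$. Finally $L_\tau$ and $R_{\tau'}$ commute for all $\tau,\tau'$.

(c) Apply (b) to $\psi$ and use (a). This gives $\tl_{-\chi}N\tl_\chi D-N\tl_{-\chi}D=(\beta_\chi S\otimes1)\Delta D$. Now use $\beta_\chi S=-\beta_{-\chi}$ and replace $\chi$ by $-\chi$.
\end{proof}

\begin{lemma}\label{lem:stuffle}
\textup{(a)} Let $\Theta$ be invariant, and let $\Theta_r$ be the invariant extension of $w\mapsto\Theta(z_r*w)$. Then $N\Theta=-\sum_{r\geq1}\Theta_r(-X)^{r-1}$.

\textup{(b)} If a Lie polynomial $\psi$ of weight $n\geq3$ satisfies Eq.~\eqref{eq:prim} for some $\lambda\in\QQ$, then $n\lambda=(-1)^n\psi(z_n)$.
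\end{lemma}

\begin{proof}
(a) Let $v=wx^l$, with $w\in\h^1$ a word. Then
\[
(z_1*w)x^l-x\sh v=yv+\sum(v\text{ with one $y$ doubled})-\sum(v\text{ with one $x$ doubled})-vx .
\]
The right hand side is the transpose of $-N$ applied to $v$. So $-(N\Theta)(wx^l)=\Theta((z_1*w)x^l)$. Multiply by $\sigma^l$ and sum over $l$. The claim follows from Eq.~\eqref{eq:inv} and
\[
e^{-\sigma\fd}(z_1*w)=\sum_{r\geq1}(-\sigma)^{r-1}z_r*e^{-\sigma\fd}w .
\]

(b) By (a), $-N\psi=n\lambda y^{n-1}+\psi(z_n)(-x)^{n-1}$. Evaluate this at $x=y=1$. For a word $w$ in $x,y$, the value of $-Nw$ is $\deg_yw-\deg_xw$. Each bihomogeneous component of $\psi$ vanishes at $x=y=1$. Hence so does $N\psi$.
\end{proof}

\subsection{A functional equation}

Put
\[
\gamma(u)=\frac{A'(u)}{A(u)}=\sum_{r\geq2}(-1)^r\zeta_ru^{r-1},\qquad
\tg(u)=\sum_{r\geq2}\zeta_ru^{r-1},\qquad G(X,Y)=\gamma(X)+\tg(Y),
\]
and
\[
E(Y)=\sum_{i\geq0}e_iY^i=\frac{e^{-TY}}{A(-Y)} .
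\]
Then $E'=-(T+\tg)E$ and $e_1=-T$. By Eq.~\eqref{eq:series}, $\Theta=E(Y)\Phi$ is the invariant extension of $Z^*$. So $\Theta_r=\zeta_r\Theta$, and Lemma~\ref{lem:stuffle}(a) gives $N\Theta=\Theta\,(\gamma(X)-T)$. By Eq.~\eqref{eq:frame} this means that
\begin{equation}\label{eq:NPhi}
N\Phi=\tg(Y)\Phi+\Phi\gamma(X).
\end{equation}

Let $\cZ^\vee$ be the graded dual of $\cZ$. It is a $\cZ$-module by $(a\varphi)(z)=\varphi(az)$. We embed the commutative polynomials $\cZ^\vee[X,Y]$ in $\h$ by
\[
\varphi\,X^bY^a\longmapsto Y^a\varphi(\Phi)X^b .
\]
The substitution $\tl_\chi$ fixes $\Phi$, so it acts by translating $X$ and $Y$. This shows that the map is injective, since the coefficients of $\Phi$ span $\cZ$. By Eq.~\eqref{eq:frame} and Eq.~\eqref{eq:NPhi}, $N$ acts as $\partial_X+\partial_Y+G$.

Define power series $b_1,b_2$ in $s,t$ by
\[
1-st\,b_1=\frac{A(s)A(t)}{A(s+t)},\qquad 1-st\,b_2=\frac{A(-s)A(-t)}{A(-s-t)} .
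\]
For a function $F$ of $X,Y$, write $F_{ij}=F(X+is,Y+jt)$.

\begin{prop}\label{pp:fe}
If $D\in\cZ^\vee[X,Y]$ satisfies Eq.~\eqref{eq:syz}, then
\begin{equation}\label{eq:fe}
\begin{split}
(s+t)&\Big(\frac{D_{11}-D_{10}-D_{01}+D_{00}}{st}+b_1D_{10}+b_2D_{01}\Big)\\
&=\big(G(s,t)-G_{00}\big)D_{11}+\big(\tg(s)+\gamma(t)+G_{11}\big)D_{00}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We have $\chi(\Phi)=1$. We first compute three partial sums of $\chi(\Phi)$.

The contribution of the words that begin with $Y$ is the upper right entry of $\Phi$ at
\[
X=\begin{pmatrix}0&0\\0&s\end{pmatrix},\qquad Y=\begin{pmatrix}0&t\\0&t\end{pmatrix}.
\]
Replacing $X$ by $X-s$ does not change $\Phi$. Then only the words $X^aY^b$ contribute, and Eq.~\eqref{eq:ad} gives $st\,b_1$. In the same way, the words that end with $X$ contribute $st\,b_2$. By the sum formula in Theorem~\ref{thm:known}(b), the words that begin with $X$ and end with $Y$ contribute $-st\,(\tg(s)+\gamma(t))/(s+t)$.

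Now let $w=Y^a\Phi X^b$. Then $\chi(Nw)=(G(s,t)+\partial_s+\partial_t)s^bt^a$. The quotient $\chi(Lw)/s^bt^a$ is $1/t$ if $a\geq1$, and $sb_1$ if $a=0$. The quotient $\chi(Rw)/s^bt^a$ is $1/s$ if $b\geq1$, and $tb_2$ if $b=0$. Finally
\[
\chi(\nu w)=\begin{cases}
0,&a,b\geq1,\\
s^b(1/s-tb_1)-\delta_{b,1},&a=0<b,\\
t^a(1/t-sb_2)-\delta_{a,1},&b=0<a,\\
\tg(s)+\gamma(t)-tb_1-sb_2,&a=b=0.
\end{cases}
\]
These values determine $\beta_\chi(w)=\chi(Nw-Lw-Rw+\nu w)$. Put $\partial=\partial_X+\partial_Y$. Since $\Phi$ is group-like,
\begin{align*}
(\beta_\chi\otimes1)\Delta D&=\sum_{a,b\geq0}\beta_\chi(Y^a\Phi X^b)\frac{\partial_Y^a\partial_X^bD}{a!\,b!}\\
&=(G(s,t)+\partial)D_{11}+(\tg(s)+\gamma(t)-\partial)D_{00}\\
&\qquad-(s+t)\Big(\frac{D_{11}-D_{10}-D_{01}+D_{00}}{st}+b_1D_{10}+b_2D_{01}\Big).
\end{align*}
The left hand side of Eq.~\eqref{eq:syz} is $(G_{00}+\partial)D_{11}-(G_{11}+\partial)D_{00}$. Comparing the two gives Eq.~\eqref{eq:fe}.
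\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

Define $\varphi,\xi_i\in\cZ^\vee$ by $\varphi(z)=c(z)$ and $\xi_i(z)=c(e_iz)$. Put $\xi(Y)=\sum_{i\geq1}\xi_iY^i$. Note that $\xi_1(z)=-c(Tz)$. We have $(\gamma(X)-T)E=(\partial_Y+G)E$. So Eq.~\eqref{eq:c} and Lemma~\ref{lem:stuffle}(a) show that $N\psi$ differs from
\[
D=G\varphi+(\partial_Y+G)\xi(Y)
\]
by a rational multiple of $X^{n-1}$. Both sides of Eq.~\eqref{eq:fe} vanish on $X^{n-1}$, because its coefficient in $\cZ^\vee$ is killed by $\cZ_+$. Hence $D$ satisfies Eq.~\eqref{eq:fe}.

Let $\fz$ be the $\QQ$-span of the nonempty products of $\zeta_2,\zeta_3,\dots$. We use the terms of order $0$ and $1$ in $s$ of Eq.~\eqref{eq:fe}, at $Y=0$.

\medskip\noindent{\bf Step 1. The terms of order zero.}
At $s=0$ we have $tb_1=\gamma(t)$ and $tb_2=\tg(t)$. So the equation is
\[
(\partial_X+\gamma(X))D(X,t)=(\partial_X+G(X,t))D(X,0).
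\]
The part $G\varphi$ cancels. Writing $Y$ for $t$, we are left with
\[
(\partial_X+\partial_Y+G)\big(\gamma(X)\xi(Y)\big)=G\xi_1 .
\]
This differential equation has a unique solution that vanishes at $X=0$. Therefore
\begin{equation}\label{eq:xi}
\gamma(X)\xi(Y)=\Big(1-\frac{A(X-Y)}{A(X)A(-Y)}\Big)\xi_1 .
\end{equation}
In particular $\zeta_r\xi_i=a\xi_1$ for some $a\in\fz$ of weight $r+i-1$, whenever $r\geq2$ and $i\geq1$. With $\tg=\tg(Y)$, the coefficients of $X,X^2,X^3$ give
\begin{equation}\label{eq:xi3}
\begin{gathered}
\zeta_2\xi=\tg\,\xi_1,\qquad 2\zeta_3\xi=(\tg'-\zeta_2+\tg^2)\xi_1,\\
6\zeta_4\xi=\big(\tg''-2\zeta_3+3\tg(\tg'-\zeta_2)+\tg^3\big)\xi_1 .
\end{gathered}
\end{equation}
As $\zeta_4=\frac25\zeta_2^2$, the first and third equations imply
\[
\big(\tg''-2\zeta_3+3\tg\tg'-\tfrac{27}5\zeta_2\tg+\tg^3\big)\xi_1=0 .
\]
The coefficients of $Y^{r-3}$, $Y^2$ and $Y^3$ in this equation give
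\begin{equation}\label{eq:rel1}
\zeta_r\xi_1\in\fz^2\xi_1\quad(r\geq4),\qquad
(10\zeta_5+3\zeta_2\zeta_3)\xi_1=0,\qquad
\zeta_3^2\xi_1\in\QQ\,\zeta_2^3\xi_1 .
\end{equation}

\medskip\noindent{\bf Step 2. The terms of order one.}
The coefficient of $s$ in $(s+t)b_2-G(s,t)$ is
\[
\theta(t)=\frac{\tg(t)}t+\frac{\tg'(t)-3\zeta_2-\tg(t)^2}2=\sum_{i\geq1}\theta_it^i,
\qquad
\theta_i=\frac{i+3}2\zeta_{i+2}-\frac12\sum_{\substack{a+b=i+2\\a,b\geq2}}\zeta_a\zeta_b .
\]
With $b_1$ in place of $b_2$ it is $\theta(-t)$. We have $\theta_1=2\zeta_3$, $\theta_2=\frac12\zeta_2^2$ and $\theta_4=\frac25\zeta_2^3-\frac12\zeta_3^2$.

Take the coefficient of $s$ in the left hand side minus the right hand side of Eq.~\eqref{eq:fe}. We obtain
\begin{equation}\label{eq:order1}
M(X,t)\varphi+M^\circ(X,t)=0,
\end{equation}
where
\[
M(X,t)=\big(\theta(t)+\theta(-t)\big)\gamma(X)+\big(\gamma(t)-\tg(t)\big)\gamma'(X)+\theta(t)\tg(t),
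\]
and $M^\circ$ is the contribution of $(\partial_Y+G)\xi$. By Eq.~\eqref{eq:xi}, the coefficient of $X^it^l$ in $M^\circ$ is $a\xi_1$ for some $a\in\fz$ of weight $i+l+1$. At $X=0$,
\[
M^\circ(0,t)=\theta(t)\big(\xi'(t)+\tg(t)\xi(t)\big)
+\Big(\frac{\zeta_2}t-\zeta_3-\zeta_2\tg(t)\Big)\xi(t)+\big(\theta(-t)-\zeta_2\big)\xi_1 .
\]
By Eq.~\eqref{eq:xi3},
\[
\zeta_2\xi_i=\zeta_{i+1}\xi_1,\qquad \zeta_3\xi_2=\tfrac{11}{10}\zeta_2^2\xi_1,\qquad
\zeta_3\xi_3=(2\zeta_5+\zeta_2\zeta_3)\xi_1 .
\]
Substituting these, we find
\begin{align*}
M^\circ(0,t)&=\tfrac{37}{10}\zeta_2^2\xi_1\,t^2+(11\zeta_5+6\zeta_2\zeta_3)\xi_1\,t^3+O(t^4),\\
M(0,t)&=\tfrac12(\zeta_2^3+4\zeta_3^2)\,t^3+O(t^4).
\end{align*}
Together with Eq.~\eqref{eq:rel1}, this gives
\begin{equation}\label{eq:rel2}
\zeta_2^2\xi_1=0,\qquad(\zeta_2^3+4\zeta_3^2)\varphi=18\zeta_5\xi_1 .
\end{equation}
By Eq.~\eqref{eq:rel1} and Eq.~\eqref{eq:rel2}, the three elements displayed in the theorem lie in $\fa$. The same equations show that $\fz\xi_1$ is spanned by $\zeta_2\xi_1$, $\zeta_3\xi_1$ and $\zeta_5\xi_1$, and that
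\begin{equation}\label{eq:rel3}
a\xi_1=0\quad\text{for all }a\in\fz\text{ of weight at least }6 .
\end{equation}

\medskip\noindent{\bf Step 3. Mixed monomials without $T$.}
Write $a\equiv a'$ if $a\varphi=a'\varphi$. By Eq.~\eqref{eq:order1} and Eq.~\eqref{eq:rel3}, every coefficient of $M$ of weight at least $7$ is $\equiv0$. For odd $r\geq3$ and any $k\geq3$ with $r+k\geq7$, the coefficient of $X^{k-2}t^{r-1}$ gives
\begin{equation}\label{eq:rk}
(k-1)\zeta_r\zeta_k+\theta_{r-1}\zeta_{k-1}\equiv0 .
\end{equation}
For odd $r\geq5$, the coefficient of $X^0t^{r-1}$ gives
\begin{equation}\label{eq:r2}
-2\zeta_2\zeta_r+\sum_{i=1}^{r-2}\theta_i\zeta_{r-i}\equiv0 .
\end{equation}
Recall that $\zeta_{2i}\in\fz^2$ for $i\geq2$. So modulo $\fz^3$ the two left hand sides are $(k-1)\zeta_r\zeta_k$ and $\frac{r-3}2\zeta_2\zeta_r$. Hence every element of $\fz^2$ of weight at least $7$ is congruent to an element of $\fz^3$ of the same weight.

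We prove by induction on the weight that these elements are $\equiv0$. Consider a product of at least three of $\zeta_2,\zeta_3,\zeta_5,\zeta_7,\dots$. If it still has weight at least $7$ after its smallest factor is removed, the induction hypothesis applies. This leaves
\[
\zeta_2^2\zeta_3,\qquad\zeta_2^4,\qquad\zeta_2\zeta_3^2,\qquad\zeta_3^3 .
\]
Eq.~\eqref{eq:rk} for $(r,k)=(3,4)$ is $\frac{17}{10}\zeta_2^2\zeta_3\equiv0$. By Eq.~\eqref{eq:rel2} and Eq.~\eqref{eq:rel3}, we have $4\zeta_3^3\equiv-\zeta_2^3\zeta_3\equiv0$ and $4\zeta_2\zeta_3^2\equiv-\zeta_2^4$. The cases $(r,k)=(3,5)$ and $(5,3)$ now read
\[
4\zeta_3\zeta_5+\tfrac15\zeta_2^4\equiv0,\qquad 2\zeta_3\zeta_5+\tfrac{21}{40}\zeta_2^4\equiv0 .
\]
So $\zeta_2^4\equiv0$ and $\zeta_2\zeta_3^2\equiv0$. This completes the induction.

\medskip\noindent{\bf Step 4. Conclusion.}
For $i\geq1$ we have $T^i\in\QQ e_i+\sum_{l<i}\fz\,e_l$. Let $a$ be a mixed monomial of weight $k$. By Eq.~\eqref{eq:xi}, the form $z\mapsto c(az)$ on $\cZ$ equals $a_0\varphi+a_1\xi_1$, with $a_0\in\fz^2$ of weight $k$ and $a_1\in\fz$ of weight $k-1$. For $k\geq7$ both terms vanish. This proves (a).

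For (b), take $k=n\leq6$. By Eq.~\eqref{eq:sw}, the hypotheses say that
\[
\zeta_{n-1}\xi_1=0,\qquad\sum_{\substack{i+l=n\\i,l\geq2}}\zeta_i\zeta_l\,\varphi=0 .
\]
The first equation gives $a_1\xi_1=0$. The second gives $a_0\varphi=0$ if $n\leq5$. For $n=6$ it reads $(\frac45\zeta_2^3+\zeta_3^2)\varphi=0$, while Eq.~\eqref{eq:rel2} gives $(\zeta_2^3+4\zeta_3^2)\varphi=0$. So again $a_0\varphi=0$. \qed

\section{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

In this section we combine Theorem~\ref{thm:single}(a) with the symmetry of a Lie polynomial under reversal of words.

\subsection{A preparatory lemma}

Identify a linear form $f$ on $\h^1$ of depth $d$ with the polynomial
\[
f(v_1,\dots,v_d)=\sum f(z_{k_1}\cdots z_{k_d})\,v_1^{k_1-1}\cdots v_d^{k_d-1}.
\]
Its {\bf degree} is its weight minus its depth. The transpose of $\fd$ is $\nabla=\sum\partial/\partial v_i$.

Let $\cL=\bigoplus_{d\geq1}\cL_d$ be the free Lie algebra on $z_1,z_2,\dots$, graded by depth. The graded dual of the polynomial algebra $(\h^1,\bullet)$ is the coalgebra $U(\cL)$. We identify it with $\Sym\cL$ by symmetrization. A homogeneous linear form $\lambda$ on $\cL$, extended by zero on the other symmetric powers, is then an element of $\h^1$. The map $f\mapsto f(\lambda\bullet\,\cdot\,)$ is the derivation $\partial_\lambda$ of $\Sym\cL$ that extends $\lambda$.

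Let $C$ be the space of linear forms of bounded weight that vanish on $K$. Let $\overline C$ be the span of the lowest depth parts of the elements of $C$, and put $\fp=\overline C\cap\cL$. For $p\in\fp_d$ define
\[
H_p(v_1,\dots,v_{d+1})=p(v_1-v_{d+1},\dots,v_d-v_{d+1}).
\]
For $d\geq3$, let $\cE_d$ be the span of the polynomials $H_q(v_1,\dots,v_d)(v_d^i-v_1^i)$ with $q\in\fp_{d-1}$ and $i\geq0$. Let $\cE_2$ be the span of the polynomials $v_2^i-v_1^i$.

\begin{lemma}\label{lem:p}
Let $d\geq2$ and let $p\in\fp_d$ be nonzero and homogeneous.

\textup{(a)} The degree of $p$ is even, and $H_p$ is invariant under cyclic permutations. If $d=2$, then $H_p$ is antisymmetric.

\textup{(b)} We have $\nabla p\notin\cE_d$.

\textup{(c)} The kernel of $\nabla$ on $\Sym(\fp_{\geq2})[z_1]$ is $\QQ[z_1]$.
\end{lemma}

\begin{proof}
(a) Let $u,v\in\h^1$ be nonempty words of total depth $d$. By Eq.~\eqref{eq:eds}, $Z^*(u\sh v)$ is obtained from $Z^*(u)Z^*(v)$ by applying $A(\partial_1)A(\partial_2)/A(\partial_1+\partial_2)$, where $\partial_i$ is $\partial_T$ acting on the $i$-th factor. Each nonconstant term of this operator has more derivatives than factors $\zeta_r$. By Eq.~\eqref{eq:series}, each derivative removes an initial letter $z_1$ or gives zero. So $u\sh v\equiv u\bullet v$ modulo $K$ and words of depth less than $d$. Hence $p(u\sh v)=p(u\bullet v)=0$, and the degree is even by Theorem~\ref{thm:known}(c).

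It also follows that the invariant extension $\tilde p$ of $p$ is a Lie polynomial in $x,y$. Under the correspondence
\begin{equation}\label{eq:blocks}
x^{i_1}yx^{i_2}y\cdots yx^{i_k}\longleftrightarrow v_1^{i_1}\cdots v_k^{i_k},
\end{equation}
it becomes $H_p$, by Eq.~\eqref{eq:inv}. Since its weight is congruent to $d$ modulo $2$, reversing all the variables multiplies $H_p$ by $(-1)^{d-1}$. Since $p\in\cL$, so does reversing the first $d$ variables. The remaining assertions follow.

(b) Suppose that $\nabla p\in\cE_d$. If $d=2$, then $p=a(v_2^i-v_1^i)+a'(v_1-v_2)^i$ with $i$ even. Antisymmetry of $p$ gives $a'=0$. Then $p(0,v)=H_p(0,v,0)=0$ gives $p=0$.

Let $d\geq3$. The elements $y_k=(\operatorname{ad}x)^ky$ freely generate a Lie algebra $\fl$, and $\h=U(\fl)\otimes\QQ[x]$. Write $\tilde p=\sum_ka_ky_k$ with $a_k\in U(\fl)$. Under Eq.~\eqref{eq:blocks}, the polynomials $p$ and $\nabla p$ correspond to $\sum a_kx^k$ and $\sum ka_kx^{k-1}$. The space $\cE_d$ corresponds to the span of the elements $[\tilde q,x^i]$, which lie in $\fl\otimes\QQ[x]$. Hence $a_k\in\fl$ for $k\geq1$.

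Let $\fl'$ be the ideal of $\fl$ generated by the $y_k$ with $k\geq1$. Then $a_0y_0=\tilde p-\sum_{k\geq1}a_ky_k$ lies in $U(\fl')$. As $U(\fl)=U(\fl')\oplus U(\fl)y_0$, we get $a_0=0$. Since $\tilde p\in\fl$, it follows that $\sum a_k\cdot y_k=0$ in $\Sym^2\fl$. The $a_k$ have depth $d-1\geq2$ and the $y_k$ have depth $1$. So all $a_k$ vanish, and $p=0$.

(c) Take a homogeneous basis of $\fp_{\geq2}$. Its elements $p$ have even degree. By (b), the elements $\nabla p$ are linearly independent, and they have odd degree. So $\nabla f=\sum_p(\nabla p)\,\partial f/\partial p$ vanishes only if all $\partial f/\partial p$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

Suppose that the theorem fails for $\psi$ of weight $n$. Let $r$ be the least total depth of two nonempty words $u,v$ with $\psi(u*v)\neq0$. Then $r<n$. By the minimality of $r$ and Eq.~\eqref{eq:cob}, there is a linear form $f$ of weight $n$ and depth $r$ with
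\[
f(u\bullet v)=\psi(u*v)\quad\text{for nonempty words $u,v$ of total depth $r$}.
\]
Write $f=f_1+\cdots+f_j$ with $f_i\in\Sym^i\cL$ and $f_j\neq0$. Then $j\geq2$. Call a factor of a monomial in $\Sym\cL$ {\bf long} if it has depth at least $2$.

\medskip\noindent{\bf Step 1. The shape of $f_j$ and $f_{j-1}$.}
Let $u$ be a nonempty word. The form $f(u\bullet\,\cdot\,)$ is a constant or is the lowest depth part of $\psi(u*\,\cdot\,)\in C$. So every derivative of $f$ of positive order lies in $\overline C$. Taking $j-1$ derivatives shows that $f_j\in\Sym^j\fp$.

Since $c$ vanishes on mixed monomials and $r<n$, every monomial of $f_j$ has a long factor. Let $d\geq2$ be the largest depth of a factor in $f_j$. We claim that
\begin{equation}\label{eq:sub}
\partial_\lambda f_{j-1}\in\Sym\fp\quad\text{if $\lambda$ vanishes on }\fp_{\leq d}.
\end{equation}
This is trivial for $j=2$. For $j\geq3$ we have $\partial_\lambda f_j=0$, and the claim follows by taking $j-3$ further derivatives of $\partial_\lambda f$.

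Next we restrict the factors of depth one. Let $m<j$, and let $w_1,\dots,w_{j-m}$ be admissible words of depth at least $2$ and of total depth $r-m$. Put $z=\prod Z(w_i)\in\cZ$. Then
\[
f_j(z_{b_1}\bullet\cdots\bullet z_{b_m}\bullet w_1\bullet\cdots\bullet w_{j-m})=c(\zeta_{b_1}\cdots\zeta_{b_m}z),
\]
while $c(\zeta_{b_1}\cdots\zeta_{b_i}z)=0$ for $1\leq i<m$, by the minimality of $r$. Admissible words span the dual of $\cL_{\geq2}$. So each polynomial in the $\zeta_b$ that lies in $\fa$ constrains the depth one factors of $f_j$, through its terms with the most factors.

Theorem~\ref{thm:single}(a) and the relations among the $\zeta_{2k}$ thus exclude the following products of depth one factors:
\begin{itemize}
\item those of weight at least $7$, other than $z_1^m$ and a single $z_b$ with $b$ odd;
\item those with two even indices;
\item $z_1z_4$ and $z_1z_2z_3$.
\end{itemize}
They also allow $z_1z_5$ and $z_3^2$ only in the combination $4z_1z_5-9z_3^2$. Therefore $f_j\in\cS\cdot\Sym(\fp_{\geq2})$, where $\cS\subseteq\Sym\cL_1$ is spanned by
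\begin{equation}\label{eq:S}
\begin{gathered}
z_1^m\ (m\geq0),\qquad z_b\ (b\geq3\text{ odd}),\qquad z_2,\quad z_4,\quad z_6,\\
z_1^iz_2\ (1\leq i\leq4),\quad z_1^iz_3\ (1\leq i\leq3),\quad z_1^2z_4,\quad z_2z_3,\quad 4z_1z_5-9z_3^2 .
\end{gathered}
\end{equation}

For a variable $h$, let $\pi_h$ be the algebra homomorphism on $\Sym\cL$ that fixes $\cL_{\geq2}$ and sends $z_b$ to $(-h)^{b-1}z_1$. Then $\pi_0e^{-h\nabla}=e^{-h\nabla}\pi_h$. The elements in Eq.~\eqref{eq:S} are sent to nonzero multiples of distinct monomials in $z_1,h$. So $\pi_h$ is injective on $\cS\cdot\Sym(\fp_{\geq2})$. Put
\[
P(h)=\pi_hf_j\in\Sym(\fp_{\geq2})[z_1,h].
\]

\medskip\noindent{\bf Step 2. The reversal identity.}
Define $\mathbf H:\h^1\to\h^1(\!(\sigma)\!)$ by $\mathbf H(1)=1$ and
\[
\mathbf H(wz_k)=e^{-\sigma\fd}(wz_k)+\sigma^{-k}e^{-\sigma\fd}w .
\]
This is the convolution, for deconcatenation, of two $*$-homomorphisms. The first is $e^{-\sigma\fd}$. The second sends $z_k$ to $\sigma^{-k}$ and words of depth at least $2$ to zero. So $\mathbf H$ is a $*$-homomorphism. By Eq.~\eqref{eq:inv}, the form $\Psi=\psi y$ is given by $\Psi(w)=\Res_\sigma\psi(\mathbf Hw)$.

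Let $u,v$ be words of depth at least $2$ and of total depth $r+1$. All words in $\mathbf Hu$ and $\mathbf Hv$ are nonempty. In $\psi(\mathbf Hu*\mathbf Hv)$, the terms of total depth $r+1$ have no pole, and the terms of total depth $r-1$ vanish. The terms of total depth $r$ give
\[
\Psi(u*v)=g(u\bullet v),\qquad\text{where }
g=\sum_{l\geq0}\frac{(-\nabla)^lf}{l!}\,z_{l+1}\in U(\cL).
\]

Reversing words in $x,y$ multiplies $\psi$ by $(-1)^{n-1}$. Hence reversing words in the letters $z_k$ multiplies $\Psi$ by $(-1)^{n-1}$. The latter reversal preserves $*$ and $\bullet$. It multiplies the component $g_i\in\Sym^i\cL$ of $g$ by $(-1)^{r+1+i}$. We conclude:
\begin{equation}\label{eq:rev}
\parbox{0.82\textwidth}{If $i\not\equiv n-r\pmod 2$, then $g_i$ has no monomial which is a product of two monomials of depth at least $2$.}
\end{equation}

We now compute $g_{j+1}$ and $g_j$. For $a\in\Sym^i\cL$ and $\ell\in\cL$, the product of $a$ and $\ell$ in $U(\cL)$ is $a\ell+\frac12\{a,\ell\}$ plus terms in lower symmetric powers. Here $\{\,\cdot\,,\ell\}$ is the derivation extending $[\,\cdot\,,\ell]$. So $g_{j+1}=\sum_l((-\nabla)^lf_j/l!)\,z_{l+1}$, with the product taken in $\Sym\cL$.

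Let $q$ run over the $z_b$ and a homogeneous basis of $\fp_{\geq2}$. Put
\[
F_q(h)=\sum_iF_{q,i}h^i=e^{-h\nabla}\pi_h\frac{\partial f_j}{\partial q}.
\]
If $q$ has depth $k$, define $q^{[i]}\in\cL_{k+1}$ by
\[
q^{[i]}=q(v_1-v_{k+1},\dots,v_k-v_{k+1})\,v_{k+1}^i-q(v_2-v_1,\dots,v_{k+1}-v_1)\,v_1^i .
\]
Then
\begin{equation}\label{eq:gj}
\pi_0g_j=z_1\pi_0f_{j-1}+\frac12\sum_{q,i}F_{q,i}\,q^{[i]} .
\end{equation}
For long $q$, Lemma~\ref{lem:p}(a) gives $q^{[i]}=H_q\cdot(v_{k+1}^i-v_1^i)\in\cE_{k+1}$. Also $z_1^{[i]}\in\cE_2$.

Below, the {\bf odd part} of an element of $(\Sym\cL)[h]$ is its part of odd degree, where $h$ is not counted. Elements of $\Sym(\fp_{\geq2})[z_1,h]$ have no odd part. If $a$ is such an element, the odd part of $e^{-h\nabla}a$ is $-\sinh(h\nabla)a$. By Lemma~\ref{lem:p}(c), this vanishes only if $a\in\QQ[z_1,h]$.

\medskip\noindent{\bf Step 3. The case $j\equiv n-r\pmod2$.}
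Since $j+1\geq3$, Eq.~\eqref{eq:rev} shows that $g_{j+1}$ has no long factor. Let $\delta_h$ be the derivation that sends $z_b$ to $h^{b-1}$ and kills $\cL_{\geq2}$. Then
\[
\pi_0\delta_hg_{j+1}=e^{-h\nabla}P(h)+z_1\pi_0\delta_hf_j .
\]
The left hand side and the last term have no odd part. So $P(h)\in\QQ[z_1,h]$, which contradicts Step~1.

\medskip\noindent{\bf Step 4. The case $j\not\equiv n-r\pmod2$.}
Now Eq.~\eqref{eq:rev} shows that the right hand side of Eq.~\eqref{eq:gj} has no monomial with two long factors.

First differentiate it with respect to $\cL_{d+1}$ and take the odd part. An odd monomial in $z_1$ and $\cL_{\geq2}$ has a long factor, so the result is zero. By Eq.~\eqref{eq:sub}, $f_{j-1}$ does not contribute. Hence
\[
\sum_{q\text{ of depth }d}H_q(v_1,\dots,v_{d+1})\big(F_q^{\rm odd}(v_{d+1})-F_q^{\rm odd}(v_1)\big)=0 .
\]
We have $F_q^{\rm odd}(0)=0$. Suppose that some $F_q^{\rm odd}$ in this sum is nonzero, and let $i\geq1$ be the highest power of $h$ that occurs in any of them. Add a variable $t$ to all the $v_k$. The coefficient of $t^{i-1}$ is $i(v_{d+1}-v_1)\sum_qH_qF^{\rm odd}_{q,i}$. It is nonzero, because the $H_q$ are linearly independent. So all these $F_q^{\rm odd}$ vanish, and $\partial P/\partial q\in\QQ[z_1,h]$ for $q$ of depth $d$. Thus the part of $P(h)$ that involves factors of depth $d$ is
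\[
z_1^{j-1}p(h),\qquad 0\neq p(h)=\sum_ip_ih^i\in\fp_d[h].
\]

Let $\lambda_h$ be the form on $\cL$ with $\lambda_h(q)=q(0,h)$ for $q\in\cL_2$, and $\lambda_h=0$ in other depths. It vanishes on $\fp$ by Lemma~\ref{lem:p}(a). From the definitions,
\begin{equation}\label{eq:lam}
\sum_{b,i}F_{z_b,i}\,\lambda_h\big(z_b^{[i]}\big)=e^{-h\nabla}\frac{\partial P(h)}{\partial z_1}-\pi_0\delta_hf_j .
\end{equation}

\smallskip
{\it Claim. If $d=2$, then $f_j=z_1^{j-1}p_0$.}

In this case $P(h)=z_1^{j-1}p(h)$. Apply $\partial_{\lambda_h}\partial_{\lambda_k}$ to Eq.~\eqref{eq:gj}, where $k$ is a second variable. By Eq.~\eqref{eq:sub}, Eq.~\eqref{eq:lam} and the antisymmetry of the $H_{p_i}$,
\[
\sum_i(h^i-k^i)H_{p_i}(0,k,h)=0 .
\]
Fix generic numbers $v_1,v_2,v_3$ and put $Q(h)=\sum_iH_{p_i}(v_1,v_2,v_3)h^i$. By translation invariance and antisymmetry, $Q(v_b-v_a)=Q(v_{b'}-v_a)$ whenever $\{a,b,b'\}=\{1,2,3\}$.

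All exponents $i$ in $p(h)$ are congruent to $n-r$ modulo $2$. They are at most $5$ by Eq.~\eqref{eq:S}: this is clear for $j\geq3$, and for $j=2$ the exponents are odd, so that only $z_2,z_4,z_6$ occur. If $Q$ is even, the relations show that it takes a single value at the six points $v_a-v_b$, $a\neq b$. If $Q$ is odd, they give
\[
Q(v_2-v_1)=Q(v_3-v_1)=Q(v_3-v_2)=Q(v_1-v_2),
\]
so it vanishes at these six points. In both cases $Q$ is constant. Hence $p(h)=p_0$, and the claim follows from the injectivity of $\pi_h$.

\smallskip
Finally, for any $d\geq2$, apply $\partial_{\lambda_h}$ to Eq.~\eqref{eq:gj}. Take the odd part of the component in $z_1^{j-2}\cL_d$. The result is zero, and $f_{j-1}$ does not contribute, by Eq.~\eqref{eq:sub}. In the sum over $q$ and $i$, the terms where $\lambda_h$ is applied to $q^{[i]}$ give $-(j-1)\sinh(h\nabla)p(h)$, by Eq.~\eqref{eq:lam}. In all other terms the remaining long factor is some $q^{[i]}$ of depth $d$. It lies in $\cE_d$, because $q$ is long if $d\geq3$, and $q=z_1$ if $d=2$ by the claim. Therefore
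\[
\sinh(h\nabla)\,p(h)\in\cE_d[h].
\]
The lowest power of $h$ gives $\nabla p_i\in\cE_d$ for some $p_i\neq0$. This contradicts Lemma~\ref{lem:p}(b), and Theorem~\ref{thm:multi} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AKKN} A. Alekseev, N. Kawazumi, Y. Kuno and F. Naef, The Goldman--Turaev Lie bialgebra in genus zero and the Kashiwara--Vergne problem, {\em Adv. Math.} {\bf 326} (2018), 1--53.

\bibitem{ANR} A. Alekseev, F. Naef and M. Ren, Poisson brackets and coaction maps of regularized holonomies of the KZ equation, arXiv:2409.08894.

\bibitem{BCK} A. Burmester, N. Confurius and U. K\"uhn, AGZT-Lectures on formal multiple zeta values, arXiv:2406.13630.

\bibitem{Fu} H. Furusho, Double shuffle relation for associators, {\em Ann. of Math.} {\bf 174} (2011), 341--360.

\bibitem{Gr} A. Granville, A decomposition of Riemann's zeta-function, in: {\em Analytic Number Theory}, London Math. Soc. Lecture Note Ser. {\bf 247}, Cambridge Univ. Press, 1997, 95--101.

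\bibitem{GX} L. Guo and B. Xie, Weighted sum formula for multiple zeta values, {\em J. Number Theory} {\bf 129} (2009), 2747--2765.

\bibitem{Hi} M. Hirose, Confluence relations, Hoffman basis over $\mathbb Z_{(2)}$, and the Deligne--Drinfeld conjecture, arXiv:2610.23719.

\bibitem{Ho} M. E. Hoffman, The algebra of multiple harmonic series, {\em J. Algebra} {\bf 194} (1997), 477--495.

\bibitem{HR} M. Howarth and M. Ren, Polylogarithmic characterizations of the reduced coaction Lie algebra and the double shuffle Lie algebra, and their relation to the Kashiwara--Vergne Lie algebra, arXiv:2509.20275.

\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, {\em Compos. Math.} {\bf 142} (2006), 307--338.

\bibitem{KNT} M. Kaneko, M. Noro and K. Tsurumaki, On a conjecture for the dimension of the space of the multiple zeta values, in: {\em Software for Algebraic Geometry}, IMA Vol. Math. Appl. {\bf 148}, Springer, 2008, 47--58.

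\bibitem{KM} H. Kawamura and T. Maesaka, Kashiwara--Vergne relation for multiple zeta values, arXiv:2611.37319.

\bibitem{LQ} Z. Li and C. Qin, Some relations deduced from regularized double shuffle relations of multiple zeta values, arXiv:1610.05480.

\bibitem{OZ} Y. Ohno and W. Zudilin, Zeta stars, {\em Commun. Number Theory Phys.} {\bf 2} (2008), 325--347.

\bibitem{OAI} OpenAI, The Deligne--Drinfeld conjecture, preprint, September 2026; see also T. Willwacher, The Deligne--Drinfeld conjecture after OpenAI, arXiv:2610.15592.

\bibitem{Ra} G. Racinet, Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 95} (2002), 185--231.

\bibitem{Re} M. Ren, A relation between Turaev coaction, Goncharov--Brown coaction and the reduced coaction Lie algebra, arXiv:2504.17416.

\bibitem{Sc} L. Schneps, Double shuffle and Kashiwara--Vergne Lie algebras, {\em J. Algebra} {\bf 367} (2012), 54--74.

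\end{thebibliography}

\end{document}
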